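\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ve}{\operatorname{Vec}}
\newcommand{\Ch}{\operatorname{char}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Der}{\operatorname{Der}}

\title[bracket width on arbitrary affine varieties]{The bracket width for vector fields on singular varieties and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Lie algebra of vector fields on an affine variety has finite bracket width, with no restriction on the singularities or on the characteristic. Up to an error of at most $2$, the width is determined by the jets of vector fields along the singular locus. In characteristic zero every positive integer occurs as a width in every dimension. In positive characteristic every smooth affine curve has width one.
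\end{abstract}

\maketitle

\section{Introduction}

The \emph{bracket width} $\bw(L)$ of a Lie algebra $L$, introduced in \cite{DKR21}, is the least $m \in \{0,1,\dots,\infty\}$ such that each element of $[L,L]$ is a sum of at most $m$ brackets. We study it for the Lie algebra $\Ve(X) = \Der_\KK \KK[X]$ of vector fields on an affine variety $X$. Throughout, $\KK$ is algebraically closed, and varieties are reduced, irreducible and of positive dimension.

Dubouloz, Kunyavski\u{\i} and Regeta \cite[Theorem A]{DKR21} showed in characteristic zero that $\bw(\Ve(C)) \geq 2$ for every smooth non-rational affine curve $C$ with trivial tangent bundle and one place at infinity. Makedonskyi and Regeta \cite{MR23} obtained the upper bound $3$ for smooth curves with trivial tangent bundle, and $2$ for smooth plane curves. Andrist and Regeta \cite[Theorem 1.1]{AR26} then proved the bound $(n+1)^2$ for smooth $X$ of dimension $n$ when $\Ch \KK \neq 2$. For smooth complex varieties, finiteness also follows from the finite generation of $\Ve(X)$, due to Bouaziz \cite{Bou26}, together with \cite[Lemma 1]{Rom16}.

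We remove the smoothness assumption and the assumption on the characteristic from the theorem of Andrist and Regeta, and we replace the dimension by an invariant of the singularities. Let $J \subset \KK[X]$ be the Jacobian ideal, i.e.\ the $n$-th Fitting ideal of the module of K\"ahler differentials, where $n = \dim X$. Its zero set is the singular locus, and $J^k \Ve(X)$ is a Lie ideal for each $k$. We put
\[
\sigma(X) := \sup_{k \geq 1} \; \bw\big(\Ve(X)/J^k \Ve(X)\big).
\]
Thus $\sigma(X) = 0$ for smooth $X$. If the singularities are isolated, each of these quotients is a product of finite-dimensional Lie algebras, one for each singular point, so that $\sigma(X)$ is a maximum of local invariants.

\begin{theorem}\label{mainthm}
Let $X$ be an affine variety, possibly singular, over an algebraically closed field of any characteristic. Then the bracket width of $\Ve(X)$ is finite, and
\[
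\sigma(X) \leq \bw(\Ve(X)) \leq \sigma(X) + 2 .
\]
\end{theorem}

For smooth $X$ this gives the bound $2$ in place of $(n+1)^2$, also in characteristic $2$. The curves of \cite{DKR21} show that the constant $2$ cannot be lowered. In dimension one we can be more precise.

\begin{theorem}\label{thm-curves}
Let $C$ be an affine curve.
\begin{enumerate}
\item If $\Ch \KK \neq 2$, then $\bw(\Ve(C)) \leq \max\{2, \sigma(C)\}$. Hence the bracket width equals $\sigma(C)$ whenever $\sigma(C) \geq 2$.
\item If $\Ch \KK > 0$ and $C$ is smooth, then $\bw(\Ve(C)) = 1$.
\end{enumerate}
\end{theorem}

By the second statement, the lower bound of \cite{DKR21} fails in every positive characteristic, whatever the genus. Our last result shows that for singular varieties there is no bound in terms of the dimension. As $\Ve(\mathbb{A}^n)$ has width one in characteristic zero \cite[Proposition 1]{DKR21}, it determines all the values that occur.

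\begin{theorem}\label{thm-values}
Let $\Ch \KK = 0$. For all $n \geq 1$ and $m \geq 2$ there is an $n$-dimensional affine variety $X$ with exactly one singular point such that $\bw(\Ve(X)) = m$.
\end{theorem}

Our arguments leave the following points open.

\begin{question}
Does $\bw(\Ve(X)) \leq \max\{2,\sigma(X)\}$ hold in all dimensions? Is there a smooth affine variety of dimension at least two for which the bracket width is exactly two?
\end{question}

\section{Arbitrary affine varieties}

We write $A = \KK[X]$ and $L = \Ve(X)$. As in \cite{AR26}, the starting point is a formula of Kaliman and Kutzschebauch \cite[proof of Theorem 2]{KK08}. We only need the special case
\begin{equation}\label{KK}\tag{KK}
[\xi, f\theta] - [f\xi, \theta] = \xi(f)\,\theta + \theta(f)\,\xi, \qquad \xi, \theta \in L, \; f \in A,
\end{equation}
whose right-hand side is $A$-linear in $\theta$ and a derivation in $f$. Finiteness of the width follows at once. For smooth curves with trivial tangent bundle, the same choice of first entries appears in \cite{MR23}.

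\begin{lemma}\label{lem-finite}
Let $x_1, \dots, x_N$ generate the algebra $A$ and let $\delta_1, \dots, \delta_r$ generate the $A$-module $L$. Then
\[
[L,L] = \sum_{i} [\delta_i, L] + \sum_{i,j} [x_j \delta_i, L].
\]
In particular, $\bw(L) \leq r(N+1)$.
\end{lemma}
\begin{proof}
Let $\delta = \delta_i$, $\theta \in L$ and $a \in A$. Express $a$ as a polynomial in $x_1, \dots, x_N$, with partial derivatives $a_1, \dots, a_N$. By \eqref{KK} and the chain rule,
\begin{align*}
[\delta, a\theta] - [a\delta, \theta] &= \sum_j \big( \delta(x_j)\, a_j\theta + a_j\theta(x_j)\, \delta \big) \\
&= \sum_j \big( [\delta, x_j a_j \theta] - [x_j \delta, a_j \theta] \big).
\end{align*}
So $[a\delta_i, \theta]$ lies in the asserted sum, and these brackets span $[L,L]$.
\end{proof}

The ideal $J$ is stable under every $\theta \in L$. Indeed, $1 + \varepsilon\theta$ is an automorphism of $A[\varepsilon]/(\varepsilon^2)$ over $\KK[\varepsilon]/(\varepsilon^2)$, and Fitting ideals commute with base change. Hence $J^kL$ is a Lie ideal, as claimed in the introduction. The main work in this section is the proof of the following statement.

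\begin{proposition}\label{prop-pair}
There exist $\xi, \eta \in L$ and $k \geq 1$ such that
\[
J^k L \cap [L,L] \subset [\xi, L] + [\eta, L].
\]
\end{proposition}

We will use two standard facts on general position. First, let $P$ be a finitely generated $A$-module and $s \geq 1$. Then some finite-dimensional subspace of $P$ surjects onto $P/\mm_x^s P$ for all $x \in X$: multiply generators of $P$ by all monomials of degree less than $s$ in generators of $A$. Second, let $U$ be a variety, $E$ an affine space, and $Z \subset U \times E$ a constructible set whose fibres $Z_x$ have codimension greater than $\dim U$. Then $\dim Z < \dim E$, so a general point of $E$ lies in no $Z_x$. Consequently, an algebraic condition on jets that fails only in codimension at least $n+1$ can be satisfied at all smooth points of $X$ simultaneously.

The next lemma produces submodules inside $[\xi,L] + [f\xi,L]$. Finding submodules inside a subspace of vector fields is a familiar step in proofs of simplicity, see e.g.\ \cite{BF18}.

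\begin{lemma}\label{lem-Sk}
Let $L$ be the Lie algebra of derivations of any commutative $\KK$-algebra $A$. For $\xi \in L$, $f \in A$ and $k \geq 0$ put $f_k = \xi^k(f)$, and define the $A$-linear map
\[
S_k \colon L \to L, \qquad S_k(\theta) = f_{k+1}\,\theta + \theta(f_k)\,\xi .
\]
Then $S_k(L) \subset [\xi, L] + [f\xi, L]$ for all $k$.
\end{lemma}
\begin{proof}
The case $k = 0$ is \eqref{KK}. The others follow by induction from the identity $S_{k+1}(\theta) = [\xi, S_k(\theta)] - S_k([\xi,\theta])$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pair} for $\Ch \KK = 0$]
We choose $\xi \in L$ and $f \in A$ such that one of the following holds at each smooth point $x$:
\begin{enumerate}
\item[(a)] $f_k(x) \neq 0$ for some $k \in \{1, \dots, n+1\}$;
\item[(b)] $\xi_x = 0$, the action of $\xi$ on $\mm_x/\mm_x^2$ has $n$ distinct non-zero eigenvalues, and the class of $f - f(x)$ has a non-zero component in each eigenspace.
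\end{enumerate}
This is possible by general position. Indeed, if $\xi_x \neq 0$, then the $n+1$ linear forms $f \mapsto f_k(x)$ on $A/\mm_x^{n+2}$ are independent, as one sees on the powers of a function $z \in \mm_x$ with $\xi(z)(x) \neq 0$. The condition $\xi_x = 0$ has codimension $n$, and within it (b) fails only on a proper closed subset.

Put $M = [\xi,L] + [f\xi,L]$ and $\mathfrak{a} = (f_1, f_2, \dots) \subset A$. The submodule $N = \sum_k S_k(L)$ lies in $M$ by Lemma \ref{lem-Sk}. From $S_k(\xi) = 2f_{k+1}\xi$ we get $\mathfrak{a}\xi \subset N$. For $g \in \mathfrak{a}$ it follows that $g f_{k+1}\theta = S_k(g\theta) - g\theta(f_k)\xi \in N$. Hence $\mathfrak{a}^2 L \subset M$.

A smooth zero $x$ of $\mathfrak{a}$ satisfies (b). By the Vandermonde determinant, $f_1, \dots, f_n$ then span $\mm_x/\mm_x^2$. So these zeros are isolated and reduced, and
\[
L/\mathfrak{a}^2L = L' \oplus \bigoplus_x L/\mm_x^2 L ,
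\]
where the sum is finite and $J^k L' = 0$ for some $k$. The maps $\ad \xi$ and $S_0$ act on $L/\mathfrak{a}^2L$ and preserve this decomposition, because $\xi(\mathfrak{a}) \subset \mathfrak{a}$ and derivations annihilate idempotents. To obtain $J^kL \subset M$ it thus suffices to show that their images span each $L/\mm_x^2L$.

Choose local parameters $x_i$ at $x$ with $\xi(x_i) \equiv \lambda_i x_i$ and $f - f(x) \equiv x_1 + \dots + x_n$ modulo $\mm_x^2$, and let $\partial_i$ be the corresponding partial derivatives. On $L/\mm_x L$ the map $\ad \xi$ is invertible. On $\mm_x L/\mm_x^2 L$ its image is spanned by the $x_j\partial_i$ with $i \neq j$. Modulo this image,
\[
S_0(\partial_i) \equiv \varepsilon_i + (\varepsilon_1 + \dots + \varepsilon_n), \qquad \varepsilon_j := \lambda_j x_j \partial_j .
\]
These $n$ vectors have the same span as the $\varepsilon_j$, since the determinant of their coefficients is $n+1 \neq 0$.
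\end{proof}

Now let $\Ch \KK = p > 0$. We first study the finite-dimensional Jacobson--Witt algebra
\[
W = \Der_\KK \mathcal{O} = \bigoplus_{i=1}^n \mathcal{O}\,\partial_i, \qquad \mathcal{O} = \KK[x_1, \dots, x_n]/(x_1^p, \dots, x_n^p).
\]
Let $\mm$ be the maximal ideal of $\mathcal{O}$. We call $\xi \in W$ \emph{regular} if $\dim \ker \ad \xi \leq n$, which is an open condition. Fix $\lambda_1, \dots, \lambda_n \in \KK$ that are linearly independent over $\mathbb{F}_p$, and put $\Lambda = \sum \lambda_i x_i \partial_i$. This element is regular: the monomial fields form an eigenbasis for $\ad \Lambda$, and only the $x_i\partial_i$ have eigenvalue zero.

\begin{lemma}\label{lem-rank}
Let $(n,p) \neq (1,2)$. For every non-zero $\chi \in W^*$ the alternating form $\chi([\cdot,\cdot])$ has rank at least $2n$.
\end{lemma}
\begin{proof}
The automorphisms $x_i \mapsto x_i + g_i$ of $\mathcal{O}$ with $g_i \in \mm^2$ form a connected unipotent group with Lie algebra $\mm^2 W$. It preserves the closed set of those $[\chi] \in \mathbb{P}(W^*)$ for which the rank is less than $2n$. Suppose that this set is non-empty. By Borel's fixed point theorem it contains the class of an invariant $\chi$. Differentiating gives $\chi([\mm^2 W, W]) = 0$.

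We have $\mm W \subset [\mm^2 W, W]$. Indeed, a monomial field in $\mm^2 W$ is an eigenvector of some $\ad(x_j\partial_j)$ with non-zero eigenvalue. Moreover, $x_j\partial_i = [\partial_k, x_kx_j\partial_i]$ for $k \neq j$, while for $n = 1$ we use $2x_1\partial_1 = [\partial_1, x_1^2\partial_1]$. After a linear change of coordinates we thus have $\chi(\theta) = \theta(x_1)(0)$. The form is then non-degenerate on the span of the $2n$ fields $\partial_j$ and $x_j\partial_1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-codim}
Let $(n,p) \neq (1,2)$. The closed cone
\[
B = \{ (\xi,\eta) \in W \times W \;:\; [\xi,W] + [\eta,W] \neq W \}
\]
has codimension at least $n+1$.
\end{lemma}
\begin{proof}
If $\xi$ is regular, the classes $[\chi]$ with $\chi([\xi,W]) = 0$ form a projective space of dimension at most $n-1$. For each of them, the condition $\chi([\eta,W]) = 0$ on $\eta$ has codimension at least $2n$ by Lemma \ref{lem-rank}. So the open part of $B$ where $\xi$ is regular has codimension at least $n+1$.

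Suppose that $B$ has a component $B_0$ of codimension at most $n$. Then $0 \in B_0$, and $\xi$ is non-regular at all points of $B_0$. Let $\mathcal{O}_1 \subset \mathcal{O}$ be the space of linear forms. Let $Z$ be a component through $0$ of the preimage of $B_0$ under
\[
W \times \mathcal{O}_1 \to W \times W, \qquad (\xi, f) \mapsto (\xi, f\xi).
\]
Since the target is smooth, $Z$ has codimension at most $n$.

Let $(\xi,f) \in Z$. By Lemma \ref{lem-Sk} and Nakayama's lemma, the values at $0$ of all $S_k(\theta)$ are annihilated by a covector $\gamma \neq 0$. That is,
\[
f_{k+1}(0)\, \gamma + \gamma(\xi_0)\, d_0 f_k = 0 \qquad \text{for all } k \geq 0,
\]
where $\xi_0$ is the value of $\xi$ at $0$. Evaluation on $\xi_0$ gives $2 f_{k+1}(0)\gamma(\xi_0) = 0$. Hence either all $f_{k+1}(0)$ vanish, or $p = 2$ and all $d_0f_k$ are multiples of $\gamma$. As $Z$ is irreducible, one of the following two cases occurs.

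\emph{Case 1: $f_k(0) = 0$ on $Z$ for all $k \geq 1$.} Intersect $Z$ with the subspace of dimension $n^2 + 2n$ on which $\xi$ is an affine field $x \mapsto v + Tx$. The intersection contains $0$, so its dimension is at least $n^2+n$. On it we have $f(T^{k-1}v) = f_k(0) = 0$ for all $k \geq 1$. Therefore it is covered by the images of the varieties
\[
\Sigma_r = \{ (U,v,T,f) \;:\; U \in \mathrm{Gr}(r,\KK^n), \; v \in U, \; TU \subset U, \; f|_U = 0 \}
\]
for $0 \leq r \leq n$. Each $\Sigma_r$ is a vector bundle over the Grassmannian, of total dimension $n^2 + n$, and it contains a point with $\xi = \Lambda$. So the part of $\Sigma_r$ where $\xi$ is non-regular has smaller dimension. This is a contradiction.

\emph{Case 2: $p = 2$ and $d_0f \wedge d_0f_1 = 0$ on $Z$.} The pairs $(\xi, 0)$ with non-regular $\xi$ have codimension at least $n+1$. Fix $f \neq 0$, say $f = x_1$. The condition of this case defines a linear subspace $W' \subset W$ of codimension $n-1$. We reach a contradiction once we know that the non-regular elements have codimension at least $2$ in $W'$. As they form a closed cone, it suffices to find a plane in $W'$ all of whose non-zero elements are regular.

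We take the plane spanned by $\Lambda$ and the standard regular nilpotent element (cf.\ \cite{Pre92})
\[
D = \partial_1 + x_1\partial_2 + \dots + x_1 \cdots x_{n-1}\partial_n .
\]
Let $\xi = aD + b\Lambda$ with $a \neq 0$. Order the monomials $x^\alpha \in \mathcal{O}$ by $\sum 2^{i-1}\alpha_i$. Then $D$ sends each monomial other than $1$ to its predecessor, and $\Lambda$ acts diagonally. So for each $c \in \KK$ the kernel of $\xi - c$ on $\mathcal{O}$ has dimension at most one. Since
\[
[\xi, g\partial_i] \equiv (\xi(g) - b\lambda_i g)\,\partial_i \mod \sum_{j > i} \mathcal{O}\,\partial_j ,
\]
the element $\xi$ is regular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pair} for $\Ch \KK = p > 0$]
The bracket is bilinear over $R = \{a^p : a \in A\}$, and $L$ is a finitely generated $R$-module. We identify the points of $\operatorname{Spec} R$ with those of $X$. We claim that for suitable $\xi$ and $\eta$ the $R$-modules $M = [\xi,L] + [\eta,L]$ and $[L,L]$ agree at every smooth point $x$.

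Let $(n,p) \neq (1,2)$. The fibre of the $R$-module $L$ at $x$ is isomorphic to $W$ as a Lie algebra, and it is a quotient of $L/\mm_x^{np}L$. By Lemma \ref{lem-codim} and general position, some pair $(\xi,\eta)$ avoids $B$ in all these fibres. Nakayama's lemma gives $M_x = L_x$.

If $(n,p) = (1,2)$, choose $\xi$ and $\eta$ without a common smooth zero. The $R_x$-module $L_x$ is free of rank two, and one of $\xi$, $\eta$ is part of a basis. Hence $M_x = [L,L]_x$, and the claim holds in all cases.

It follows that a power of $J \cap R$ annihilates $[L,L]/M$. By the Artin--Rees lemma, $(J \cap R)^s L \cap [L,L] \subset M$ for some $s$. Finally, the ideal $(J \cap R)^sA$ contains a power of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The width is finite by Lemma \ref{lem-finite}. It is at least $\sigma(X)$, because it does not increase when passing to a quotient. Let $k$ be as in Proposition \ref{prop-pair}. Every element of $[L,L]$ differs from a sum of $\sigma(X)$ brackets by an element of $J^kL \cap [L,L]$, and the latter is a sum of two brackets.
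\end{proof}

\section{Affine curves}

In this section $A = \KK[C]$ and $L = \Ve(C)$. Any two rational vector fields $\xi, \eta$ on a curve satisfy $\xi(a)\eta = \eta(a)\xi$ for all $a \in \KK(C)$. Therefore
\begin{equation}\label{eq-curve}
[\xi, a\eta] - [\eta, a\xi] = 2a[\xi,\eta] \qquad \text{and} \qquad [a\xi, a\eta] = a^2[\xi,\eta].
\end{equation}
The second identity was used in \cite{MR23} to pass to open subsets.

\begin{proof}[Proof of Theorem \ref{thm-curves}(1)]
Let $m = \max\{2, \sigma(C)\}$ and $0 \neq \zeta \in [L,L]$. Let $\nu$ run over the finitely many places of $\KK(C)$ above singular points. The local ring $A_x$ of a singular point contains all rational functions that vanish to sufficiently high order at the places above $x$. Hence we can fix $k$ with the following properties:
\begin{enumerate}
\item[(i)] $\ord_\nu \theta > \ord_\nu \zeta$ for all $\theta \in J^kL$ and all $\nu$;
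\item[(ii)] if $\theta \in L$ satisfies $\ord_\nu \theta \leq \ord_\nu \zeta$ for all $\nu$, then $J^kL_x \subset A_x\theta$ at every singular point $x$.
\end{enumerate}
Write
\begin{equation}\label{eq-approx}
\zeta \equiv [\xi_1,\eta_1] + \dots + [\xi_m,\eta_m] \mod J^kL .
\end{equation}
Let $\iota \colon \KK^{2m} \to L$ be the linear map that sends the standard symplectic basis to the $\xi_i$ and $\eta_i$. The sum in \eqref{eq-approx} is unchanged if we use the images of another symplectic basis.

In a local parameter at $\nu$, the bracket $[\iota u, \iota v]$ is a Wronskian, so this alternating form has rank at most two over $\KK(C)$. Its lowest non-zero Laurent coefficient $\beta_\nu$ is then a $\KK$-valued alternating form of rank two. By (i) and \eqref{eq-approx}, it occurs in order at most $\ord_\nu \zeta$. An alternating form that vanishes on all isotropic planes is a multiple of the symplectic form, which has rank $2m \geq 4$. So $\beta_\nu$ is non-zero on a general isotropic plane. After a general change of the symplectic basis we thus have
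\begin{equation}\label{eq-order}
\ord_\nu [\xi_1,\xi_2] \leq \ord_\nu \zeta \qquad \text{for all } \nu .
\end{equation}

Adding elements of $J^kL$ to $\xi_1$ and $\xi_2$ preserves \eqref{eq-approx} and \eqref{eq-order}. By general position we may therefore assume that at each smooth point $x$ the fields $\xi_1, \xi_2$ do not both vanish and are linearly independent in $L/\mm_x^3L$. Both conditions fail only in codimension two.

Let $N$ be the largest $A$-submodule contained in $[\xi_1,L] + [\xi_2,L]$. It contains $[\xi_1,\xi_2]$ by \eqref{eq-curve}. It is stable under $\ad \xi_i$, since $N + [\xi_i,N]$ is again a submodule by the Leibniz rule. At a smooth point $x$, the span of $\xi_1, \xi_2$ has a basis $\alpha, \beta$ with vanishing orders $(0,1)$ or $(0,2)$. Then one of $[\alpha,\beta]$ and $[\alpha,[\alpha,\beta]]$ does not vanish at $x$, so $N_x = L_x$. At a singular point, $J^kL_x \subset N_x$ by (ii) and \eqref{eq-order}. Thus $J^kL \subset N$, and we can change $\eta_1$ and $\eta_2$ so that \eqref{eq-approx} becomes an equality.
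\end{proof}

For the second part, let $C$ be smooth and $\Ch \KK = p \geq 3$. Let $\overline{C}$ be the smooth projective model, $g$ its genus, $\mathcal{T}$ its tangent sheaf, and $F \colon \overline{C} \to Y$ the relative Frobenius morphism. The vector bundle $\mathcal{V} = F_*\mathcal{T}$ has rank $p$. Its degree is $(p-3)(g-1)$, because $\chi(\mathcal{V}) = \chi(\mathcal{T})$.

The bracket on $\mathcal{V}$ is $\mathcal{O}_Y$-bilinear. For a subsheaf $\mathcal{E} \subset \mathcal{V}$ of rank two and degree $-d$ it therefore induces a map $F^*\det \mathcal{E} \to \mathcal{T}$. This map is non-zero, since $[\xi, f\xi] = \xi(f)\xi \neq 0$ if $\xi \neq 0$ and $f \notin \KK(C)^p$. Its divisor of zeros $\operatorname{Wr}(\mathcal{E})$ is effective of degree
\[
k_d := pd + 2 - 2g .
\]

The next lemma is an analogue of the surjectivity of the classical Wronski map, see \cite{EH83}. The idea of applying a dimension estimate to a Quot scheme of a Frobenius direct image, and of deducing finiteness from properness and affineness, comes from the work of Joshi and Pauly \cite{JP15} on dormant opers, which builds on that of Mochizuki.

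\begin{lemma}\label{lem-wronski}
There are arbitrarily large $d$ such that every effective divisor of degree $k_d$ on $\overline{C}$ equals $\operatorname{Wr}(\mathcal{E})$ for a subsheaf $\mathcal{E} \subset \mathcal{V}$ of rank two.
\end{lemma}
\begin{proof}
As $p \geq 3$, two general sections of a globally generated twist of $\mathcal{V}$ are everywhere independent. So $\mathcal{V}$ has subbundles of rank two and degree $-d$ with $d$ arbitrarily large. Fix such a $d$, and let $Q$ be the projective Quot scheme of all subsheaves of rank two and degree $-d$. By \cite[Proposition 2.2.8]{HL10}, its dimension at a subbundle $\mathcal{E}$ is at least $\dim \operatorname{Hom}(\mathcal{E}, \mathcal{V}/\mathcal{E}) - \dim \operatorname{Ext}^1(\mathcal{E}, \mathcal{V}/\mathcal{E})$. By Riemann--Roch this number is
\[
pd + 2(p-3)(g-1) - 2(p-2)(g-1) = k_d .
\]
The universal subsheaf on $Y \times Q$ is locally free. Its bracket is a section of a line bundle on $\overline{C} \times Q$ that vanishes on no fibre over $Q$. Hence $\operatorname{Wr}$ is a morphism from $Q$ to the symmetric power $\operatorname{Sym}^{k_d}\overline{C}$, which is irreducible of dimension $k_d$. We show that each fibre contains only finitely many subbundles. Since being a subbundle is an open condition, $\operatorname{Wr}$ is then dominant, and hence surjective.

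Let $Q'$ be a connected component of the reduced fibre over a divisor $Z$. Let $U \subset \overline{C} \setminus Z$ be a non-empty affine open set with an \'etale coordinate $x$. Locally on $U \times Q'$ the universal subsheaf has a basis $y_1\partial_x, y_2\partial_x$, and $y_1y_2' - y_2y_1'$ is invertible. So there are unique regular functions $a, b$ such that $y_1$ and $y_2$ solve
\[
y'' + a y' + b y = 0 .
\]
They do not depend on the basis, because $\partial_x$ annihilates the functions on $Y \times Q'$. Thus $a$ and $b$ are regular on all of $U \times Q'$. As $Q'$ is projective, reduced and connected, they are functions on $U$ alone. The solutions of the equation in $\KK(C)$ form a space of dimension at most two over $\KK(C)^p$. Hence all $\mathcal{E} \in Q'$ have the same generic fibre, and at most one of them is a subbundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curves}(2)]
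The ring $R = \{a^p : a \in A\}$ is a Dedekind domain. So every $R$-submodule $E \subset L$ of rank two splits as $E = R\xi \oplus E'$ with $E'$ of rank one, and then $[E,E] = [\xi,E']$ consists of single brackets. For $p = 2$ we take $E = L$ and are done. For $p \geq 3$ and $0 \neq \zeta \in L$ it suffices to find such an $E$ with $[E,E] = R\zeta$.

Add a suitable multiple of a point of $\overline{C} \setminus C$ to the divisor of zeros of $\zeta$ on $C$. By Lemma \ref{lem-wronski} the result is of the form $\operatorname{Wr}(\mathcal{E})$. Let $E_0 \subset L$ be the module of sections of $\mathcal{E}$ over $F(C)$. Then $[E_0,E_0]$ is an $R$-module of rank one that generates $A\zeta$ over $A$. So $[E_0,E_0] = P\zeta$, where $P \subset A$ is an $R$-submodule of rank one with $PA = A$.

Let $P^j$ be the span of all products of $j$ elements of $P$. The quotient of two non-zero elements of $P^j$ lies in $\KK(C)^p$. In particular, $P^p$ is contained in $A \cap \KK(C)^p = R$. It is an ideal of $R$ with $P^pA = A$, whence $P^p = R$.

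Now put $j = (p-1)/2$ and $E = P^jE_0$, which has rank two. By \eqref{eq-curve} and bilinearity over $\KK(C)^p$, we have $[a\xi, b\eta] = ab[\xi,\eta]$ for all $a, b \in P^j$ and $\xi,\eta \in E_0$. Therefore $[E,E] = P^{2j+1}\zeta = R\zeta$.
\end{proof}

\section{Pinched affine spaces in characteristic $0$}

Let $\Ch \KK = 0$ and $m \geq 2$. We construct a singularity whose vector fields reproduce the brackets of the free two-step nilpotent Lie algebra on $2m$ generators, a standard example of width $m$ (cf.\ \cite{Rom16}).

Put $d = 2^{2m+1}$ and $a_i = d + 2^i - 2$ for $i = 1, \dots, 2m$. Then $a_1 = d$, $a_2 = d+2$, and the sums $a_i + a_j$ with $i < j$ are distinct and less than $3d$. The vector fields $e_k = t^{k+1}\partial_t$ satisfy $[e_k,e_l] = (l-k)e_{k+l}$. Set
\[
V = \bigoplus_{i=1}^{2m} \KK e_{a_i}, \qquad \mathfrak{w}_k = t^{k+1}\KK[t]\partial_t, \qquad \mathfrak{h} = V \oplus \mathfrak{w}_{2d} .
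\]
Then $\mathfrak{h}$ is a Lie algebra, the bracket identifies $\bigwedge^2V$ with $[V,V]$, and
\begin{equation}\label{eq-h}
[\mathfrak{h},\mathfrak{h}] = [V,V] \oplus \mathfrak{w}_{3d}, \qquad [\mathfrak{h}, \mathfrak{w}_{2d}] = [e_d, \mathfrak{w}_{2d}] = \mathfrak{w}_{3d} .
\end{equation}
With $u = t^{2d} + t^{2d+1}$, consider the subalgebra
\[
A_0 = \KK + \KK u + V(u) + t^{4d}\KK[t] \subset \KK[t].
\]
It has no element of order $4d-1$ at $t = 0$. So $t^{4d}\KK[t]$ is the largest ideal of $\KK[t]$ contained in $A_0$.

\begin{lemma}\label{lem-stabilizer}
A vector field $\theta \in \KK[t]\partial_t$ preserves $A_0$ if and only if $\theta \in \mathfrak{h}$.
\end{lemma}
\begin{proof}
The elements of $\mathfrak{h}$ map $u$ into $V(u) + t^{4d}\KK[t]$ and raise orders by at least $d$, so they preserve $A_0$. Conversely, let $\theta(A_0) \subset A_0$. As $\theta(u)$ vanishes at $0$, we may subtract an element of $V$ from $\theta$ and assume $\theta(u) \equiv \lambda u$ modulo $t^{4d}$, with $\lambda \in \KK$. If $\lambda = 0$, then $\theta \in \mathfrak{w}_{2d}$. In particular, every field in $\mathfrak{w}_1$ that preserves $A_0$ lies in $\mathfrak{h}$.

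If $\lambda \neq 0$, the expansion of $u/u'$ gives
\[
\theta = \frac{\lambda}{2d}\, e_0 - \frac{\lambda}{4d^2}\, e_1 + \cdots .
\]
Then $[\theta, e_d] \in \mathfrak{w}_1$ preserves $A_0$. But its coefficient of $e_{d+1}$ is non-zero, so it is not in $\mathfrak{h}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-values}]
Let $y = (y_1, \dots, y_{n-1})$ and
\[
A = \{ h \in \KK[t,y] \;:\; h(t,0) \in A_0 \}, \qquad X = \operatorname{Spec} A .
\]
The proper subalgebra $A$ contains the ideal $(t^{4d}, y)$ of $\KK[t,y]$. Hence $X$ is an affine variety with normalization $\mathbb{A}^n$ and exactly one singular point. In characteristic zero, every derivation of a noetherian domain extends to its normalization \cite{Sei66}. By Lemma \ref{lem-stabilizer}, $L = \Ve(X)$ thus consists of the polynomial vector fields $a\partial_t + \sum_i b_i\partial_{y_i}$ with
\[
a(t,0)\,\partial_t \in \mathfrak{h} \qquad \text{and} \qquad b_i(t,0) \in t^{4d}\KK[t] \text{ for all } i .
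\]

Let $H = \sum_i y_i\partial_{y_i}$, and let $\mathfrak{s} \cong \mathfrak{sl}_{n-1}$ be the Lie algebra of traceless linear vector fields in $y$; both are zero if $n = 1$. The eigenspaces of $\ad H$ give a grading $L = \bigoplus_{j \geq -1} L_j$. Here $L_0 = \mathfrak{h} \oplus \KK[t]H \oplus \mathfrak{s}[t]$, and each $L_j$ with $j \neq 0$ is a free $\KK[t]$-module of finite rank. Put
\[
\mathfrak{r} = \mathfrak{w}_{3d} \oplus t^{d+1}\KK[t]H \oplus \mathfrak{s}[t] \oplus \bigoplus_{j \neq 0} L_j .
\]
The coefficients of the fields in $[L_{-1},L_1]$ are divisible by $t^{4d-1}$, so these fields lie in $\mathfrak{r}$. Together with \eqref{eq-h}, this shows that $[L,L] \subset [V,V] \oplus \mathfrak{r}$ and that the projection $\pi \colon L \to \mathfrak{h}/\mathfrak{w}_{3d}$ is a surjective homomorphism. Single brackets in $\mathfrak{h}/\mathfrak{w}_{3d}$ are the decomposable elements of $\bigwedge^2V$. As $\dim V = 2m$, we get $\bw(L) \geq m$.

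For the upper bound let $\zeta \in [L,L]$. The span $V'$ of $e_{a_2}, \dots, e_{a_{2m}}$ has dimension $2m-1$, so each element of $\bigwedge^2V'$ is a sum of $m-1$ decomposable ones. Hence we can write
\[
\pi(\zeta) = \sum_{i=1}^m [v_i,v_i'] \qquad \text{with } v_i, v_i' \in V, \quad v_1 = e_d, \quad 0 \neq v_2 \in V' .
\]
Then $v_2 = fe_d$ with $0 \neq f \in t\KK[t]$. Choose nilpotent $B_1, B_2 \in \mathfrak{s}$ with $\mathfrak{s} = [B_1,\mathfrak{s}] + [B_2,\mathfrak{s}]$. If $\mathfrak{s} \neq 0$, the two nilpotent members of a principal $\mathfrak{sl}_2$-triple will do. Define the following elements of $L_0$:
\[
\xi_1 = e_d + H + B_1, \qquad \xi_2 = f\xi_1 + B_2, \qquad \xi_i = v_i \text{ for } i \geq 3 .
\]
Since $\pi(\xi_i) = v_i$, we have $\zeta - \sum_i [\xi_i,v_i'] \in \mathfrak{r}$. It remains to prove that $\mathfrak{r}$ is contained in $M := [\xi_1,L] + [\xi_2,L]$.

The first two summands of $\mathfrak{r}$ are $[\xi_1, \mathfrak{w}_{2d}]$ and $[\xi_1, \KK[t]H]$. Let $P$ be $\mathfrak{s}[t]$ or $L_j$ with $j \neq 0$. By \eqref{KK},
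\[
\theta \mapsto [\xi_1, f\theta] - [\xi_2,\theta] = \xi_1(f)\,\theta + \theta(f)\,\xi_1 - [B_2,\theta]
\]
is a $\KK[t]$-linear endomorphism of $P$ with image in $M$. It acts as $\xi_1(f) - \ad B_2$ on the submodule $\{\theta \in P : \theta(t) = 0\}$, and as $2\xi_1(f) - \ad B_2$ on the quotient. Since $\xi_1(f) \neq 0$ and $\ad B_2$ is nilpotent on $P$, it is injective. So the largest $\KK[t]$-submodule $N$ of $P$ contained in $M$ has finite codimension in $P$.

As $N + [\xi_1,N]$ is again a submodule, $N$ is stable under $\ad \xi_1$. The annihilator of $P/N$ is therefore a non-zero ideal of $\KK[t]$ stable under $t^{d+1}\partial_t$, and such an ideal is generated by a power of $t$. Thus $t^kP \subset M$ for some $k$.

Finally, consider the quotients $t^iP/t^{i+1}P$. If $P = L_j$, then $\ad \xi_1$ acts on them as the invertible map $j + \ad B_1$. If $P = \mathfrak{s}[t]$, then $\ad \xi_1$ and $\ad \xi_2$ act as $\ad B_1$ and $\ad B_2$, whose images span $\mathfrak{s}$. In both cases $t^iP \subset M + t^{i+1}P$ for all $i$, and hence $P \subset M$.
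\end{proof}

\end{document}
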